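\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\HB}{H_{\mathrm{Bor}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}
\begin{document}

\title[The cohomology of closed $C_2$-manifolds]{The $RO(C_2)$-graded cohomology of closed $C_2$-manifolds in $\underline{\Z/2}$-coefficients}
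\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazel computed the $RO(C_2)$-graded Bredon cohomology of every $C_2$-surface, with constant $\Z/2$ coefficients, as a module over the cohomology of a point. We extend this to closed $C_2$-manifolds of any dimension $n$. We give a formula for the module and prove a duality theorem that allows fixed components of different dimensions. Conversely, every module allowed by the duality theorem is realized once a single fixed summand is added. In particular, the three parameters for nonfree surfaces become exactly $3\lfloor n^2/4\rfloor$ parameters. In dimensions three and four we determine precisely which modules occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Explicit computations of $RO(C_2)$-graded Bredon cohomology are available for several families of manifolds. Hazel \cite{H1} treated all $C_2$-surfaces in $\underline{\Z/2}$-coefficients using Dugger's classification \cite{D}, and later studied their ring structure \cite{H2} and integral cohomology \cite{H3}. Pohland \cite{P} did the analogous computation for $C_3$-surfaces. In higher dimensions, Hogle \cite{Ho} treated families of Grassmannians. Dos Santos, Florentino and Orts \cite{dSFO} found symmetry restrictions for smooth projective real varieties and applied them to $K3$ surfaces. Our aim is to extend the main theorems of \cite{H1} to closed manifolds of every dimension, with no assumption on the fixed set. We ask both how to compute the module and which modules occur.

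Unless stated otherwise, a \emph{$C_2$-manifold} is a closed, connected, smooth manifold $X$ of dimension $n\geq 2$ with a nontrivial smooth involution $\sigma$. We write $F=X^{C_2}$ and $Q=X/C_2$. Bredon cohomology in $\underline{\Z/2}$-coefficients is denoted $H^{*,*}$, singular cohomology in $\Z/2$-coefficients is denoted $H^*$, and $b_i=\dim H^i$.

\subsection{The Building Blocks}
Let $\M$ be the cohomology of a point and $A_s$ the cohomology of the antipodal sphere $S^s_a$. We abbreviate $\Sigma^{r,0}A_s$ to $\Sigma^rA_s$. By the structure theorem of C.~May \cite{M}, every finite $C_2$-CW complex has a finite decomposition
\begin{equation}\label{eq:may}
H^{*,*}(X)\cong\bigoplus_{0\leq q\leq p}(\Sigma^{p,q}\M)^{\oplus m_{p,q}}\ \oplus\ \bigoplus_{r,s\geq 0}(\Sigma^rA_s)^{\oplus a_{r,s}}
\end{equation}
as an $\M$-module. We call these the \emph{free} and the \emph{antipodal} summands. The summand $\Sigma^{p,q}\M$ has \emph{dimension} $p$ and \emph{weight} $q$. For an $n$-manifold the summands will group together as follows.

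\begin{definition}
Fix $n\geq2$.
\begin{enumerate}[(i)]
\item A \textbf{free pair} of \textbf{level} $q+q'$ is a module $\Sigma^{p,q}\M\oplus\Sigma^{n-p,q'}\M$ with $0<p<n$, $0\leq q\leq p$ and $0\leq q'\leq n-p$. For $n$ even, a \textbf{free singleton} of level $2q$ is a module $\Sigma^{n/2,q}\M$ with $0\leq q\leq n/2$.
\item An \textbf{antipodal pair} is a module $\Sigma^rA_s\oplus\Sigma^{n-r-s}A_s$ with $0<r\leq r+s<n$. An \textbf{antipodal singleton} is a module $\Sigma^rA_{n-2r}$ with $0<r\leq n/2$.
\item A module is \textbf{$(k,\ell)$-admissible} if it is a finite sum of pairs and singletons in which all levels lie in $[k,\ell]$, and if in addition it has an even number of free summands when $2k>n$.
\item A module is \textbf{$h$-admissible} if it is a finite sum of antipodal pairs and singletons involving only $A_s$ with $s\leq h$.
\end{enumerate}
An admissible module is \textbf{paired} if the sum can be chosen without singletons.
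\end{definition}

Two free singletons with levels in $[k,\ell]$ form a pair with level in $[k,\ell]$. So an admissible module is paired exactly when its number of free summands and all the numbers $a_{r,n-2r}$ are even. One pair of level $j$ will play a special role:
\[
O_j=\Sigma^{1,1}\M\oplus\Sigma^{n-1,j-1}\M .
\]

\subsection{An Example}
The linear involution on $\R P^3$ that fixes a plane and a point has cohomology
\[
\M\oplus\left(\Sigma^{1,1}\M\oplus\Sigma^{2,1}\M\right)\oplus\Sigma^{3,1}\M .
\]
The weights $0,1,1,1$ are not symmetric. The fixed components have codimensions $1$ and $3$, and the middle summands form a pair of the intermediate level $2$. The pair $\Sigma^{1,0}\M\oplus\Sigma^{2,2}\M$ also has level $2$, and it would give the same Betti numbers for $X$ and $F$. However, no $C_2$-manifold has the resulting module as its cohomology. The theorems below explain both facts.

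\subsection{Invariants of $C_2$-manifolds}
The characteristic class $t$ of the double cover $X-F\to Q-F$ acts on $H^*(Q,F)$. Let $\delta:H^*(F)\to H^{*+1}(Q,F)$ be the connecting map, and let $T^*$ be the quotient of $H^*(Q,F)$ by the $\Z/2[t]$-submodule generated by $\im\delta$. Define
\[
R_{p,q}=\dim\sum_{j=0}^q t^j\,\delta H^{p-j}(F),\qquad
T_{r,s}=\operatorname{rank}\left(t^s:T^r\to T^{r+s}\right),
\]
where the sum is taken inside $H^{p+1}(Q,F)$ and is zero for $q<0$.

\begin{theorem}\label{thm:formula}
For any finite $C_2$-CW complex, the multiplicities in \eqref{eq:may} are
\begin{align*}
m_{p,0}&=b_p(F)-R_{p,0},\\
m_{p,q}&=R_{p,q-1}-R_{p,q}+R_{p-1,q-1}-R_{p-1,q-2}\qquad(q\geq1),\\
a_{r,s}&=T_{r,s}-T_{r,s+1}-T_{r-1,s+1}+T_{r-1,s+2}.
\end{align*}
\end{theorem}

For $3$-manifolds, Corollary \ref{cor:three} gives a formula that uses only Betti numbers and the rank of $1+\sigma^*$ on $H^1(X)$.

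\subsection{The Answer for Nonfree $C_2$-manifolds}
Our main result is a duality theorem together with a converse.

\begin{theorem}\label{thm:nonfree}
Let $n\geq2$ and $1\leq k\leq\ell\leq n$.
\begin{enumerate}[(i)]
\item Let $X$ be a nonfree $C_2$-manifold of dimension $n$. Suppose the smallest codimension of a fixed component is $k$ and the largest is at most $\ell$. Then
\[
H^{*,*}(X)\cong\M\oplus N(X)\oplus\Sigma^{n,k}\M
\]
where $N(X)$ is $(k,\ell)$-admissible.
\item There is a $(k,\ell)$-admissible module $N_0$, depending only on $n,k,\ell$, with the following property. For every $(k,\ell)$-admissible $N$ there is a $C_2$-manifold $X$ of dimension $n$, whose fixed components have exactly the codimensions $k,k+1,\dots,\ell$, with $N(X)\cong N_0\oplus N$.
\item For paired $N$, the conclusion of (ii) holds with $N_0$ replaced by
\[
\Sigma^1A_{n-2}\oplus O_{k+1}\oplus\dots\oplus O_\ell .
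\]
\end{enumerate}
\end{theorem}

When $k=\ell$, part (i) gives the symmetry $m_{p,q}=m_{n-p,k-q}$. Part (ii) then realizes every admissible module in which each allowed summand appears often enough. The case $k=1$, $\ell=n$ tells us what becomes of the three invariants of \cite{H1}.

\begin{corollary}\label{cor:count}
As $X$ ranges over nonfree $C_2$-manifolds of dimension $n$, the multiplicities of $N(X)$ form a Zariski dense subset of the rational vector space defined by
\[
\sum_q m_{p,q}=\sum_q m_{n-p,q},\qquad a_{r,s}=a_{n-r-s,s}.
\]
This space has dimension $3\lfloor n^2/4\rfloor$. Hence no finite list of polynomial formulas in fewer invariants can give the multiplicities.
\end{corollary}

\subsection{The Answer for Free $C_2$-manifolds}
The \emph{height} of a free $C_2$-manifold is the largest $h$ such that $t^h\neq0$ in $H^*(Q)$. Since $X$ is connected, $1\leq h\leq n$.

\begin{theorem}\label{thm:free}
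Let $n\geq2$ and $1\leq h\leq n$.
\begin{enumerate}[(i)]
\item If $X$ is a free $C_2$-manifold of dimension $n$ and height $h$, then
\[
H^{*,*}(X)\cong\begin{cases}A_n\oplus N(X)&\text{if }h=n,\\ A_h\oplus N(X)\oplus\Sigma^{n-h}A_h&\text{if }h<n,\end{cases}
\]
where $N(X)$ is $h$-admissible.
\item There is an $h$-admissible module $N_0$ such that, for every $h$-admissible $N$, some such $X$ has $N(X)\cong N_0\oplus N$.
\item If $N$ is paired, or if $n\leq4$, then $N_0$ can be omitted.
\end{enumerate}
\end{theorem}

\subsection{Dimensions Three and Four}
Theorem \ref{thm:free} gives the exact list of modules for free actions when $n\leq4$. Here is the exact list for nonfree actions.

\begin{theorem}\label{thm:low}
Let $n\in\{3,4\}$ and $1\leq k\leq n$. A module is isomorphic to $N(X)$ for a nonfree $C_2$-manifold $X$ of dimension $n$ and smallest fixed codimension $k$ if and only if it is a finite sum of the following blocks.
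\begin{enumerate}[(i)]
\item Antipodal pairs and antipodal singletons.
\item The modules $O_j$ with $k<j\leq n$ and, if $(n,k)=(4,1)$, the module
\[
O_3'=\Sigma^{1,1}\M\oplus(\Sigma^{2,1}\M)^{\oplus2}\oplus\Sigma^{3,1}\M .
\]
\item Free pairs whose level is open.
\item If $n=4$ and level $2$ is open, the modules $\Sigma^{2,1}\M$ and $\Sigma^{2,2}\M$.
\end{enumerate}
Here level $j$ is called \emph{open} if $j=k$, or if $O_j$ is one of the blocks in the sum, or if $j=3$ and $O_3'$ is one of the blocks in the sum.
\end{theorem}

\begin{rmk}
One might hope that every admissible module occurs, so that $N_0$ is never needed. This is false in every dimension $n\geq3$. Moreover, the exact list depends on the solution of the Hopf invariant one problem, in both the free and the nonfree case (Proposition \ref{prop:limits}). We do not obtain the exact list for $n\geq5$.
\end{rmk}

\begin{rmk}
Several ingredients are due to others. The summand $\Sigma^{n,k}\M$ was found in \cite[Theorem A.1]{H1}. The symmetry restrictions of \cite{dSFO} concern the situation where every fixed component has codimension $n/2$. Theorem \ref{thm:formula} makes explicit the idea of comparing the $\rho$- and $\tau$-localizations, which appears in a remark attributed to D.~Wilson in the introduction of \cite{DHM}. The filtration $K_p$ used below and its self-duality go back to Kalinin; see \cite[Section 2.1]{KR}, and see \cite{AP,KP} for duality in Borel cohomology. The parity condition is the theorem of Conner and Floyd \cite{CF} that $\dim F\geq n/2$ when $\chi(X)$ is odd. We include proofs of these facts. The main new results are the bounds on levels for arbitrary fixed sets, the converse statements, and Theorem \ref{thm:low}.
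\end{rmk}

\subsection{Organization of the Paper}
Section \ref{sec:prelim} collects background, and Section \ref{sec:tools} proves Theorem \ref{thm:formula}. Section \ref{sec:duality} proves the duality statements and recovers the computation for surfaces without using their classification. Section \ref{sec:surgery} describes our surgeries, which are applied to free actions in Section \ref{sec:free} and to nonfree actions in Section \ref{sec:nonfree}. The longest case of Theorem \ref{thm:low} is in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bigraded Theory}
We follow the grading of \cite{H1}. Thus $\R^{p,q}$ is the $p$-dimensional representation with $q$ sign summands, and $S^{p,q}$ is its one-point compactification. The ring $\M$ is the sum of a polynomial ring $\Z/2[\rho,\tau]$, where $|\rho|=(1,1)$ and $|\tau|=(0,1)$, and an ideal with basis $\theta/(\rho^i\tau^j)$ in bidegrees $(-i,-2-i-j)$ for $i,j\geq0$. This ideal is divisible by $\rho$ and $\tau$, and it vanishes when either is inverted. Also
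\[
A_s\cong\Z/2[\rho,\tau^{\pm1}]/(\rho^{s+1}),
\]
so $\Sigma^{r,q}A_s\cong\Sigma^rA_s$ for all $q$. The forgetful map $\psi:H^{p,q}(X)\to H^p(X)$ is multiplicative, with $\psi(\rho)=0$ and $\psi(\tau)=1$.

A module $M$ of the form \eqref{eq:may} determines its multiplicities. Indeed $m_{p,q}$ is the dimension of $M/(\rho,\tau)M$ in bidegree $(p,q)$, and the $a_{r,s}$ are read off from the $\rho$-torsion in $\tau^{-1}M$. We may therefore cancel summands.

\subsection{Borel Cohomology}
Write $\HB^*(X)=H^*((X\times S^\infty_a)/C_2)$. This is a module over $\HB^*(pt)=\Z/2[t]$, and there is a Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots\to\HB^{i-1}(X)\xrightarrow{t}\HB^i(X)\xrightarrow{\mathrm{res}}H^i(X)\xrightarrow{\tr}\HB^i(X)\xrightarrow{t}\cdots
\end{equation}
with $\mathrm{res}\circ\tr=1+\sigma^*$. We have $\HB^*(F)=H^*(F)[t]$ and $\HB^*(X,F)\cong H^*(Q,F)$.

\begin{lemma}\label{lem:local}
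Let $X$ be a finite $C_2$-CW complex.
\begin{enumerate}[(i)]
\item We have $H^{*,*}(F)\cong\M\otimes H^*(F)$, and restriction to $F$ induces an isomorphism $\rho^{-1}H^{*,*}(X)\cong H^*(F)[\rho^{\pm1},\tau]$.
\item There is a natural isomorphism $\tau^{-1}H^{*,*}(X)\cong\HB^*(X)[\tau^{\pm1}]$ under which $\rho=t\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is in \cite[Section 3]{H1}; see also \cite{M}. For (ii), note that on a free complex $\tau$ acts invertibly and the weight zero cohomology is that of the quotient. The projection $X\times S^\infty_a\to X$ therefore induces a map of cohomology theories from the left side to the right side. It is an isomorphism on both orbits, hence on all finite complexes.
\end{proof}

In particular, \eqref{eq:may} gives
\begin{equation}\label{eq:borel}
\HB^*(X)\cong\bigoplus(\Sigma^p\Z/2[t])^{\oplus m_{p,q}}\oplus\bigoplus\left(\Sigma^r\Z/2[t]/(t^{s+1})\right)^{\oplus a_{r,s}}.
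\end{equation}
We say that the cyclic module $\Sigma^r\Z/2[t]/(t^{s+1})$ \emph{occupies} the interval $[r,r+s]$.

\section{Computational Tools}\label{sec:tools}

In this section $X$ is a finite $C_2$-CW complex and $V=H^*(F)$. Restricting to $F$ and setting $t=1$ gives a ring map $\Phi:\HB^*(X)\to V$. We filter $V$ in two ways:
\[
K_p=\Phi(\HB^p(X)),\qquad D^d=\bigoplus_{i\geq d}H^i(F).
\]
The first filtration is increasing, it satisfies $K_pK_{p'}\subset K_{p+p'}$, and $K_p$ lies in degrees at most $p$. The free summands record the relative position of the two filtrations.

\begin{lemma}\label{lem:basis}
Let $\Sigma^{p_i,q_i}\M$ be the free summands in \eqref{eq:may}. There is a basis $\{v_i\}$ of $V$ such that
\[
K_p=\operatorname{span}\{v_i:p_i\leq p\},\qquad D^d=\operatorname{span}\{v_i:p_i-q_i\geq d\}.
\]
\end{lemma}
\begin{proof}
Let $g_i$ generate the $i$th free summand. Define $v_i$ by restricting $g_i$ to $\M\otimes V$ and applying the ring map $\M\to\Z/2$ that sends $\rho$ and $\tau$ to $1$.

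In bidegree $(d,0)$, the module $\rho^{-1}H^{*,*}(X)$ has a basis with one element $\rho^a\tau^bg_i$ for each $i$ such that $p_i-q_i\geq d$. By Lemma \ref{lem:local}(i), setting $\rho=\tau=1$ maps this group isomorphically onto $D^d$. This describes $D^d$, and the case $d=0$ shows that $\{v_i\}$ is a basis. By Lemma \ref{lem:local}(ii), $\HB^p(X)$ is spanned by $t$-torsion classes, which $\Phi$ kills, and by the classes $t^{p-p_i}\tau^{-q_i}g_i$ with $p_i\leq p$. This describes $K_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The pair $(X,F)$ gives an exact sequence of $\Z/2[t]$-modules
\[
\cdots\to H^*(Q,F)\to\HB^*(X)\to V[t]\xrightarrow{\Delta}H^{*+1}(Q,F)\to\cdots .
\]
Comparison with the sequence of $(Q,F)$ shows $\Delta(t^jv)=t^j\delta v$. Since $V[t]$ is torsion-free and $H^*(Q,F)$ is finite, the torsion submodule of $\HB^*(X)$ is the cokernel of $\Delta$, which is $T^*$. By \eqref{eq:borel}, $T_{r,s}$ counts the torsion summands whose interval contains $[r,r+s]$. Inclusion-exclusion gives the formula for $a_{r,s}$.

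By exactness, $K_p\cap D^{p-q}$ is isomorphic to the kernel of $\Delta$ on $\bigoplus_{j=0}^qt^jH^{p-j}(F)$. Its dimension is therefore $\kappa_{p,q}=\sum_{j=0}^qb_{p-j}(F)-R_{p,q}$. Lemma \ref{lem:basis} gives
\[
m_{p,q}=\kappa_{p,q}-\kappa_{p,q-1}-\kappa_{p-1,q-1}+\kappa_{p-1,q-2}.
\]
The Betti numbers cancel unless $q=0$, in which case they contribute $b_p(F)$.
\end{proof}

The following counts are often enough to identify a small module.

\begin{lemma}\label{lem:counts}
With the notation of \eqref{eq:may}:
\begin{enumerate}[(i)]
\item $b_d(F)=\sum_{p-q=d}m_{p,q}$;
\item $b_i(X)=\sum_qm_{i,q}+\sum_sa_{i,s}+\sum_{r+s=i}a_{r,s}$;
\item $a_{r,0}$ is the rank of $1+\sigma^*$ on $H^r(X)$;
\item $b_1(Q)=m_{1,0}+\sum_{r\leq1\leq r+s}a_{r,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{lem:basis}, and (ii) follows from \eqref{eq:gysin} and \eqref{eq:borel}. By \eqref{eq:gysin}, the image of $\mathrm{res}\circ\tr$ is isomorphic to $\ker t/(\ker t\cap\im t)$, which gives (iii). For (iv), use $H^1(Q)\cong H^{1,0}(X)$ and inspect each summand in bidegree $(1,0)$.
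\end{proof}

We call $X$ \emph{maximal} if $X$ and $F$ have the same total Betti number. By (i) and (ii), this happens exactly when $H^{*,*}(X)$ is free, as shown in \cite{dSFO}. In that case $\psi$ takes a homogeneous basis to a basis of $H^*(X)$.

\section{Duality for \texorpdfstring{$C_2$}{C2}-manifolds}\label{sec:duality}

In this section $X$ is a $C_2$-manifold of dimension $n$. We first prove the part of duality that does not involve weights.

\begin{lemma}\label{lem:sym}
We have $\sum_qm_{p,q}=\sum_qm_{n-p,q}$ and $a_{r,s}=a_{n-r-s,s}$.
\end{lemma}
\begin{proof}
Fix $J\geq n+2$ and consider the closed $(n+J)$-manifold $X_J=(X\times S^J_a)/C_2$. Up to homotopy it is a sphere bundle over the Borel construction with Euler class $t^{J+1}$. The torsion module $T^*$ is a quotient of $H^*(Q,F)$, so it lies in degrees $0,\dots,n$. The Gysin sequence thus gives
\[
0\to\HB^*(X)/(t^{J+1})\to H^*(X_J)\to\Sigma^JT^*\to0.
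\]
The left term is the sum of $T^*$ and a free module over the self-injective ring $\Z/2[t]/(t^{J+1})$. This free module splits off $H^*(X_J)$. The remaining extension of $\Sigma^JT^*$ by $T^*$ splits because their degrees are separated by a gap.

So the cyclic summands of $H^*(X_J)$ occupy the intervals $[p,p+J]$, one for each $\Sigma^{p,q}\M$, and the intervals $[r,r+s]$ and $[r+J,r+s+J]$, one of each for each $\Sigma^rA_s$. Multiplication by $t$ is self-adjoint for the Poincar\'e pairing of $X_J$. Hence this multiset of intervals is invariant under $i\mapsto n+J-i$. The reflection preserves the first kind of interval and exchanges the other two, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}(i)]
There are no free summands, and $\HB^*(X)=H^*(Q)$. Exactly one interval starts at $0$, namely $[0,h]$. By Lemma \ref{lem:sym}, exactly one ends at $n$, namely $[n-h,n]$. These are the same summand precisely when $h=n$. The other summands form pairs and singletons by Lemma \ref{lem:sym}, and they have $s\leq h$ because $t^{h+1}=0$.
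\end{proof}

\subsection{The Pairing on the Fixed Set}
For the rest of the section, $X$ is nonfree and $k$ is the smallest codimension of a fixed component. Let $\nu$ be the normal bundle of $F$ and $w(\nu)$ its total Stiefel--Whitney class. For $u,v\in V$ put
\[
\langle u,v\rangle=\int_Fuv\,w(\nu)^{-1},
\]
where $\int_F$ evaluates on the fundamental class of each component and adds the results. This pairing is symmetric and nondegenerate. Since $D^d$ is an ideal and $w(\nu)$ is a unit,
\begin{equation}\label{eq:Dperp}
(D^d)^\perp=\bigoplus_{F'}\ \bigoplus_{i>\dim F'-d}H^i(F'),
\end{equation}
where $F'$ runs over the components of $F$.

\begin{lemma}[Kalinin]\label{lem:kalinin}
$K_p^\perp=K_{n-1-p}$.
\end{lemma}
\begin{proof}
Let $x\in\HB^{n-1}(X)$ restrict to $\sum_dt^{n-1-d}x_d$ on $F$. Remove an invariant open tubular neighborhood of $F$ and pass to the quotient. The result is a compact manifold with boundary $\PP(\nu)$, and $x$ gives a class on it. So $x$ evaluates to zero on $\PP(\nu)$. Over a component of codimension $c$, integration along the fibers of $\PP(\nu)\to F$ sends $t^i$ to the degree $i-c+1$ part of $w(\nu)^{-1}$. Therefore $\int_F\Phi(x)w(\nu)^{-1}=0$.

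Since $K_pK_{n-1-p}\subset K_{n-1}$, the spaces $K_p$ and $K_{n-1-p}$ are orthogonal. Their dimensions add up to $\dim V$ by Lemmas \ref{lem:basis} and \ref{lem:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonfree}(i)]
Since $X$ is connected and $F$ is nonempty, $T^0=0$ and $K_0$ is spanned by $1$. By Lemma \ref{lem:sym}, the antipodal summands have $0<r\leq r+s<n$ and form pairs and singletons. Likewise there is one free summand of dimension $0$, one of dimension $n$, and none of larger dimension. For the one of dimension $n$, the number $n-q$ is the largest $d$ such that $D^d\not\subset K_{n-1}=1^\perp$. Now $D^{n-k+1}=0$, while the top class of a component of dimension $n-k$ pairs nontrivially with $1$. So this summand is $\Sigma^{n,k}\M$.

Next let $0<p<n$. Put $\gr_p=K_p/K_{p-1}$, and let $\gr_p^d$ be the image of $K_p\cap D^d$ in it. By Lemma \ref{lem:kalinin}, $\gr_p$ and $\gr_{n-p}$ are perfectly paired. Moreover
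\begin{align*}
\big((K_p\cap D^d)+K_{p-1}\big)^\perp&=\big(K_{n-p-1}+(D^d)^\perp\big)\cap K_{n-p}\\
&=K_{n-p-1}+\big((D^d)^\perp\cap K_{n-p}\big).
\end{align*}
By \eqref{eq:Dperp} we have $D^{n-k-d+1}\subset(D^d)^\perp\subset D^{n-\ell-d+1}$. So the annihilator of $\gr_p^d$ satisfies
\begin{equation}\label{eq:sandwich}
\gr_{n-p}^{\,n-k-d+1}\subset\ann(\gr_p^d)\subset\gr_{n-p}^{\,n-\ell-d+1}.
\end{equation}

For each free summand, take its dimension minus its weight. List these numbers as $d_1\geq\dots\geq d_m$ for the summands of dimension $p$, and as $d_1'\leq\dots\leq d_m'$ for those of dimension $n-p$. By Lemma \ref{lem:basis}, $\dim\gr_p^d$ is the number of $d_i$ that are at least $d$, and similarly for $n-p$. For $d=d_i$ the annihilator has dimension at most $m-i$, so the left inclusion in \eqref{eq:sandwich} gives $d_i'\leq n-k-d_i$. For $d=d_i+1$ it has dimension at least $m-i+1$, so the right inclusion gives $d_i'\geq n-\ell-d_i$. Thus
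\[
k\leq n-d_i-d_i'\leq\ell .
\]
The middle term is the sum of the two weights. For $p\neq n/2$ we obtain $m$ pairs with levels in $[k,\ell]$. For $p=n/2$ we have $d_i'=d_{m+1-i}$, so we obtain such pairs together with at most one singleton, whose level also lies in $[k,\ell]$.

Finally suppose $2k>n$. For odd $n$ there are no free singletons, so let $n=2p$. Then $\dim F<p$, so a class $x\in\HB^p(X)$ restricts to $\sum_{d<p}t^{p-d}x_d$. Its total Steenrod square restricts to $\sum_{d<p}(t+t^2)^{p-d}\Sq(x_d)$, which vanishes at $t=1$. Therefore
\[
\Phi(x)^2=\sum_{j<p}\Phi(\Sq^jx)\in K_{n-1}=1^\perp .
\]
So the nondegenerate form on $\gr_p$ is alternating, and $\dim\gr_p$ is even.
\end{proof}

\subsection{Formulas in Low Dimensions}

\begin{example}
Let $X$ be a nonfree surface with $P$ isolated fixed points and $C$ fixed circles. Then $N(X)$ involves only $\Sigma^{1,0}\M$, $\Sigma^{1,1}\M$ and $\Sigma^1A_0$. Lemma \ref{lem:counts} gives $(m_{1,0},m_{1,1})=(0,P-2)$ if $C=0$ and $(C-1,P+C-1)$ otherwise. It also gives $2a_{1,0}=b_1(X)+2-P-2C$. This is the main theorem of \cite{H1}. The two forms of the answer for free surfaces correspond to $h=2$ and $h=1$.
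\end{example}

\begin{corollary}\label{cor:three}
Let $X$ be a nonfree $C_2$-manifold of dimension three. Put $f_i=b_i(F)$, $\beta=b_1(X)$, $\gamma=b_1(Q)$ and $\mu=\frac12(f_0+f_1+f_2)-1$. Let $\alpha$ be the rank of $1+\sigma^*$ on $H^1(X)$. With $\delta_{k,j}$ the Kronecker symbol, the multiplicities in $N(X)$ are
\begin{align*}
a_{1,0}=a_{2,0}&=\alpha,&m_{2,0}&=f_2-\delta_{k,1},\\
a_{1,1}&=\beta-\mu-2\alpha,&m_{2,1}&=f_1-m_{1,0}-\delta_{k,2},\\
m_{1,1}&=\beta-\gamma-\alpha,&m_{2,2}&=f_0-1-m_{1,1}-\delta_{k,3},\\
m_{1,0}&=\mu-m_{1,1}.
\end{align*}
\end{corollary}
\begin{proof}
No other summands are allowed by Theorem \ref{thm:nonfree}(i). Lemmas \ref{lem:sym} and \ref{lem:counts} give $m_{1,0}+m_{1,1}=\mu$, $a_{1,0}=a_{2,0}=\alpha$, $\beta=\mu+2\alpha+a_{1,1}$ and $\gamma=m_{1,0}+\alpha+a_{1,1}$. This yields the left column. The right column is Lemma \ref{lem:counts}(i).
\end{proof}

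\subsection{Classes of Degree One}
The restrictions in Theorem \ref{thm:low} that go beyond duality come from $K_1$. Assume $n\geq3$. Write $u\in K_1$ as $u_0+u_1$ with $u_i\in H^i(F)$, and regard $u_0$ as a locally constant function on $F$. For $k\leq j\leq n-1$, let $U_j$ consist of the $u\in K_1$ such that $u$ vanishes on all components of codimension less than $j$, and $u_0$ vanishes on all components of codimension $j$. Put
\[
U=U_k,\qquad L=\{u\in K_1:u_0=0\},\qquad z_q=m_{n-1,q},\qquad e=m_{1,1}-z_{k-1}.
\]

\begin{lemma}\label{lem:one}
With this notation:
\begin{enumerate}[(i)]
\item The pairing vanishes on $K_1$.
\item $\dim U_j=\sum_{q\geq j}z_q$, $\dim L=m_{1,0}$, and $\dim U/L=e$.
\item There is $\omega\in U$ such that $\omega_0\equiv c-k\pmod2$ on each component of codimension $c$.
\item If $k=1$, there is $\eta\in U$ that equals $w_1(\nu)$ on the components of codimension one and equals $1$ on all other components.
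\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $K_1\subset K_{n-2}=K_1^\perp$. By \eqref{eq:Dperp},
\[
U_j=K_1\cap(D^{n-j})^\perp=(K_{n-2}+D^{n-j})^\perp ,
\]
and $L=K_1\cap D^1$. So Lemma \ref{lem:basis} gives the first two dimensions. The third follows from Lemma \ref{lem:sym}, since $z_q=0$ for $q<k-1$.

For (iii), the equivariant class $w_1(TX)\in\HB^1(X)$ restricts to $ct+w_1(TF)+w_1(\nu)$ on a component of codimension $c$. Apply $\Phi$ and add the constant $k$. For (iv), the equivariant Thom class of the union of the fixed hypersurfaces gives a class in $\HB^1(X)$. It restricts to $t+w_1(\nu)$ on these hypersurfaces and to zero on the rest of $F$. Apply $\Phi$ and add $1$.
\end{proof}

\section{Equivariant Surgery}\label{sec:surgery}

\subsection{Two Kinds of Sums}
Let $E$ be a point or an antipodal sphere. Suppose $E\times D(W)$ is equivariantly embedded with codimension zero in a $C_2$-manifold $X$, where $D(W)$ is the disk in a representation $W$ of dimension at least two. When $E=S^s_a$ we call this a \emph{framed $s$-sphere}. Let $B$ be a closed connected manifold with a possibly trivial involution, and choose a fixed point of $B$ with tangent representation $W$. Remove the interiors of $E\times D(W)\subset X$ and $D(W)\subset B$ to get $X^\circ$ and $B^\circ$, and form the $C_2$-manifold
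\[
X'=X^\circ\cup_{E\times\partial D(W)}(E\times B^\circ).
\]
When $E$ is a point this is the connected sum $X\#B$. When $E=S^0_a$ it is the equivariant connected sum used in \cite{D,H1}.

\begin{lemma}\label{lem:sum}
In this situation the following hold.
\begin{enumerate}[(i)]
\item Suppose $E$ is a point, and the chosen point of $B$ lies on a fixed component of smallest codimension. Then $H^{*,*}(X')\cong H^{*,*}(X)\oplus N(B)$. The codimensions of the fixed components of $X'$ are those occurring in $X$ or in $B$.
\item Suppose $E=S^s_a$ and $B$ is maximal. Then $X'$ has the same fixed set as $X$, and
\[
H^{*,*}(X')\cong H^{*,*}(X)\oplus\bigoplus_{0<i<n-s}(\Sigma^iA_s)^{\oplus b_i(B)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Using a collar, extend the identity of $\partial D(W)$ to an equivariant map $B^\circ\to D(W)$. It induces a map $B\simeq B^\circ/\partial B^\circ\to S^W$ of degree one mod $2$. It also induces a map of pairs $(X',X^\circ)\to(X,X^\circ)$ that is the identity on $X^\circ$. The long exact sequences of these pairs combine to give an exact sequence
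\[
\cdots\to\Ht^{*,*}(E_+\wedge S^W)\to H^{*,*}(X)\oplus\Ht^{*,*}(E_+\wedge B)\to H^{*,*}(X')\to\cdots .
\]
Let $\phi$ be the second component of the first map. If $\phi$ is split injective, then $H^{*,*}(X')\cong H^{*,*}(X)\oplus\operatorname{coker}\phi$.

(i) Write $W=\R^{n,j}$, so that $H^{*,*}(B)\cong\M\oplus N(B)\oplus\Sigma^{n,j}\M$. The map $\phi$ sends the generator to a class $u$ of bidegree $(n,j)$ with $\psi(u)\neq0$. All elements of $\M\oplus N(B)$ in this bidegree are multiples of $\rho$, so $\psi$ kills them. Hence $u$ projects to the generator of $\Sigma^{n,j}\M$. Thus $\phi$ is split injective with cokernel $N(B)$. The statement about codimensions is clear for $j<n$. For $j=n$, note that $B$ has a second isolated fixed point by Lemma \ref{lem:counts}(i).

(ii) Since $\Ht^{*,*}(B)$ is free, induction over the cells of $S^s_a$ gives
\[
\Ht^{*,*}(S^s_{a+}\wedge B)\cong A_s\otimes_{\M}\Ht^{*,*}(B),
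\]
and the same holds for $S^W$. So $\phi$ is a map of free modules over the graded local ring $A_s$, and its source has rank one. Modulo the maximal ideal $(\rho)$, it becomes $\Ht^*(S^W)[\tau^{\pm1}]\to\Ht^*(B)[\tau^{\pm1}]$, which sends the generator to the top class. The image of the generator under $\phi$ is therefore part of a homogeneous basis. The rest of this basis gives the stated cokernel.
\end{proof}

\subsection{Some Models}
We will take connected sums with the following manifolds.

\begin{example}\label{ex:product}
Let $0<p<n$ and $q+q'\geq1$. All fixed components of $S^{p,q}\times S^{n-p,q'}$ have codimension $q+q'$. By the K\"unneth isomorphism for free modules, $N$ is the free pair $\Sigma^{p,q}\M\oplus\Sigma^{n-p,q'}\M$.
\end{example}

\begin{example}\label{ex:open}
Let $1\leq k<j\leq n$. The tautological line bundle $\xi$ over $S^{1,1}=\PP(\R^{2,1})$ has fibers $\R^{1,0}$ and $\R^{1,1}$ at the two fixed points. Let $Z_{k,j}$ be the fiberwise one-point compactification of $\R^{n-1-j+k,k-1}\oplus\xi^{\oplus(j-k)}$. This is an $S^{n-1}$-bundle over a circle with fixed set $S^{n-k}\sqcup S^{n-j}$, so it is maximal. By Lemma \ref{lem:counts}, $N$ consists of two free summands of dimensions $1$ and $n-1$, whose values of $p-q$ are $0$ and $n-j$ in some order. Since $S^{1,1}$ is a retract, one of them is $\Sigma^{1,1}\M$. Hence $N(Z_{k,j})\cong O_j$.
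\end{example}

\begin{example}\label{ex:anti}
Let $Y$ be a free $C_2$-manifold of dimension $n$. Remove a pair of disjoint conjugate disks from each of $Y$ and $S^{n,k}$, and glue along the boundaries. The result has fixed set $S^{n-k}$, so $N$ has only antipodal summands. Its underlying manifold is the connected sum of $Y$ and an $S^{n-1}$-bundle over a circle.

For $Y=S^n_a$, call the result $Z_k$. Lemma \ref{lem:counts}(ii) gives $N(Z_k)\cong\Sigma^1A_{n-2}$. If the disks are centered at the poles of $S^n_a$, we see that $Z_k$ contains a framed $(n-2)$-sphere.

For $n=4$ and $Y=S^2_a\times S^{2,0}$, there are two summands, and the endpoints of their intervals are $1,2,2,3$. The involution acts trivially on $H^2$, so $a_{2,0}=0$. Hence $N\cong\Sigma^1A_1\oplus\Sigma^2A_1$.
\end{example}

\begin{example}\label{ex:cp2}
Complex conjugation on $\C P^2$ fixes $\R P^2$, and a nontrivial linear involution fixes $S^2\sqcup pt$. Both are maximal with $k=2$. By Lemma \ref{lem:counts}, $N$ is $\Sigma^{2,1}\M$ and $\Sigma^{2,2}\M$, respectively.
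\end{example}

\begin{example}\label{ex:spun}
Remove an invariant open disk centered on the fixed plane of $\R P^3=\PP(\R^{4,1})$, and call the result $Y$. Let $Z=\partial(Y\times D^2)$, with trivial action on $D^2$ and with corners smoothed. Then $\pi_1Z\cong\Z/2$ and $\chi(Z)=2$, so $Z$ has Betti numbers $1,1,2,1,1$. The fixed set of $Y$ is a point and a one-sided M\"obius band. So the fixed set of $Z$ is a circle together with a one-sided $S^2$-bundle over a circle.

Thus $Z$ is maximal with $k=1$. The summands of $N(Z)$ have dimensions $1,2,2,3$, and their values of $p-q$ are $0,1,1,2$ in some order. The class $\eta$ lies in neither $L$ nor $U_2$, so Lemma \ref{lem:one}(ii) gives $m_{1,1}\geq1$ and $m_{3,1}\geq1$. It follows that $N(Z)\cong O_3'$.
\end{example}

\section{Realization for Free Actions}\label{sec:free}

We begin with a way to add antipodal summands, which also applies to nonfree manifolds. For $0\leq s_0\leq n-2$ define
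\[
G(s_0)=\bigoplus_{\substack{0\leq s\leq s_0\\ n-s\text{ even}}}\ \bigoplus_{\substack{0<r<n-s\\ 2r\neq n-s}}\Sigma^rA_s .
\]
This is a sum of antipodal pairs.

\begin{prop}\label{prop:anti}
Let $X$ be a $C_2$-manifold containing a framed $s_0$-sphere, where $s_0\leq n-2$. Let $N$ be a finite sum of antipodal pairs and singletons with $s\leq s_0$. Then there is a $C_2$-manifold $X'$, with the same dimension and fixed set as $X$, such that
\[
H^{*,*}(X')\cong H^{*,*}(X)\oplus G(s_0)\oplus N .
\]
If $N$ is paired or $n\leq4$, the same holds with $G(s_0)$ omitted.
\end{prop}
\begin{proof}
Given a framed $s$-sphere $S^s_a\times D(W)$, we apply Lemma \ref{lem:sum}(ii) with one of the following maximal manifolds $B$.
\begin{enumerate}[(a)]
\item For $0<r<n-s$, split $W=W_1\oplus W_2$ with $\dim W_1=r$ and take $B=S^{W_1}\times S^{W_2}$. This adds $\Sigma^rA_s\oplus\Sigma^{n-r-s}A_s$.
\item Take $B=\PP(W\oplus\R^{1,0})$. This adds $\bigoplus_{0<r<n-s}\Sigma^rA_s$.
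\item If $s=0$, we may take $W$ to be trivial. For $n=4$, take $B=\C P^2$ with trivial action. This adds $\Sigma^2A_0$.
\end{enumerate}
Each $B$ has a second fixed point, so the new manifold again contains a framed $s$-sphere. It then contains a framed $s'$-sphere for every $s'\leq s$, because the normal bundle of $S^{s'}_a\subset S^s_a$ is $S^{s'}_a\times\R^{s-s',s-s'}$. So we can carry out any finite list of these operations with $s\leq s_0$, in order of decreasing $s$.

For each $s$ whose singleton has odd multiplicity in $N$, use (b) once. This supplies one copy of that singleton and the terms of $G(s_0)$ that involve $A_s$. The rest of $G(s_0)\oplus N$ is a sum of pairs, which (a) supplies.

If $N$ is paired, then (a) alone supplies $N$. If $n\leq4$, the only singletons are $\Sigma^1A_{n-2}$, which is exactly what (b) adds for $s=n-2$, and $\Sigma^2A_0$ for $n=4$, which (c) adds.
\end{proof}

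\begin{proof}[Proof of Theorem \ref{thm:free}(ii) and (iii)]
Let $X=S^n_a$ if $h=n$, and $X=S^h_a\times S^{n-h,0}$ otherwise. Then $X$ has height $h$ and $N(X)=0$. It contains a framed $s_0$-sphere with $s_0=\min(h,n-2)$. Apply Proposition \ref{prop:anti} and take $N_0=G(s_0)$. The height is unchanged, since by part (i) it is determined by the summand with $r=0$.
\end{proof}

\section{Realization for Nonfree Actions}\label{sec:nonfree}

\subsection{All Dimensions}

\begin{proof}[Proof of Theorem \ref{thm:nonfree}(ii) and (iii)]
Using Examples \ref{ex:open} and \ref{ex:anti}, form
\[
X_0=Z_k\#Z_{k,k+1}\#\cdots\#Z_{k,\ell},
\]
with all sums taken at components of codimension $k$. By Lemma \ref{lem:sum}(i), $X_0$ has exactly the fixed codimensions $k,\dots,\ell$, and $N(X_0)$ is the module displayed in (iii).

A free pair of level $j\in[k,\ell]$ can now be added by taking a connected sum with Example \ref{ex:product} at a component of codimension $j$. This can be repeated, and it preserves the set of codimensions. All these sums take place in small disks around fixed points, so the framed $(n-2)$-sphere in $Z_k$ survives. Proposition \ref{prop:anti} then adds any antipodal pairs. This proves (iii). The same argument realizes $N(X_0)\oplus G(n-2)\oplus N$ for every admissible $N$ with an even number of free summands. If all admissible modules are of this kind, we are done.

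Otherwise $n$ is even, $2k\leq n$, and $[k,\ell]$ contains an even number. Put $q_0=\lceil k/2\rceil$. Then $\Sigma^{n/2,q_0}\M$ is a singleton with level in $[k,\ell]$. Define
\[
Y=\begin{cases}\C P^k\times\R P^{n-2k}&\text{if $k$ is even},\\ \C P^{k-1}\times\PP(\R^{3,1})\times\R P^{n-2k}&\text{if $k$ is odd},\end{cases}
\]
with conjugation on the first factor and trivial action on the last. This manifold is maximal, its fixed codimensions are $k$ and $2q_0$, and $\chi(Y)$ is odd. Thus $N(Y)$ is an admissible free module of odd rank. Set
\[
N_0=N(X_0)\oplus G(n-2)\oplus N(Y)\oplus\Sigma^{n/2,q_0}\M .
\]
If $N$ has an even number of free summands, apply the previous paragraph to $N(Y)\oplus\Sigma^{n/2,q_0}\M\oplus N$. If it has an odd number, start from $X_0\#Y$ in place of $X_0$ and apply the same construction to $\Sigma^{n/2,q_0}\M\oplus N$. In both cases we obtain $N_0\oplus N$.
\end{proof}

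\begin{proof}[Proof of Corollary \ref{cor:count}]
The equations hold by Lemma \ref{lem:sym}. Their solution space is spanned by the multiplicity vectors of pairs. Free pairs of level zero are not needed for this, because the pair with weights $(0,0)$ is the sum of those with weights $(0,1)$ and $(1,0)$ minus the one with weights $(1,1)$. By Theorem \ref{thm:nonfree}(iii) with $k=1$ and $\ell=n$, we realize a translate of the monoid generated by a spanning set. Such a translate is Zariski dense.

There are $(n-1)(n+2)/2$ coordinates $m_{p,q}$, subject to $\lfloor(n-1)/2\rfloor$ independent equations. This leaves $2\lfloor n^2/4\rfloor$. There are $n(n-1)/2$ coordinates $a_{r,s}$, of which $\lfloor n/2\rfloor$ are fixed by the symmetry. This leaves $\lfloor n^2/4\rfloor$.
\end{proof}

\subsection{Dimensions Three and Four}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Suppose we are given a sum of blocks. We start from $S^{n,k}$ and apply Lemma \ref{lem:sum}(i) repeatedly. Examples \ref{ex:open} and \ref{ex:spun} add the blocks of type (ii). After this step there is a fixed component of codimension $j$ for every open level $j$. So Examples \ref{ex:product} and \ref{ex:cp2} add the blocks of types (iii) and (iv). Example \ref{ex:anti} adds the antipodal blocks with $s>0$, and Proposition \ref{prop:anti} with $s_0=0$ adds those with $s=0$.

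Conversely, let $X$ be given. Its antipodal summands are handled by Theorem \ref{thm:nonfree}(i). For the free summands we use the notation and results of Lemma \ref{lem:one}. Match the $z_{k-1}$ copies of $\Sigma^{n-1,k-1}\M$ with copies of $\Sigma^{1,1}\M$ to get pairs of level $k$. There remain $e+m_{1,0}$ summands $\Sigma^{n-1,q}\M$, all with $q\geq k$. We \emph{mark} $e$ of them and match these with the remaining copies of $\Sigma^{1,1}\M$. The others are matched with the copies of $\Sigma^{1,0}\M$.

A marked summand of weight $q$ gives the block $O_{q+1}$, and an unmarked one gives a pair of level $q$. So we need a marking for which the weight of every unmarked summand is an open level. When $n=4$ we must also group the summands of dimension two into allowed blocks. Whenever we prescribe fewer than $e$ marks, the rest may be placed arbitrarily.

\emph{Case $k=n$.} By Theorem \ref{thm:nonfree}(i), the free summands of $N(X)$ form pairs of level $n$.

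\emph{Case $k=n-1$.} Every unmarked summand has weight $k$. If $n=4$, then Theorem \ref{thm:nonfree}(i) groups the summands of dimension two into pairs of levels $3$ and $4$. Level $4$ occurs only if there is an isolated fixed point. In that case $\omega\notin L$, so $e\geq1$ and level $4$ is open.

\emph{Case $k=n-2$.} If there is no fixed circle, then the elements of $U_{n-1}$ are supported on isolated points. Hence $U_{n-1}\cap L=0$ and $z_{n-1}\leq e$, and we mark every summand of weight $n-1$. If there is a fixed circle, then $\omega$ lies in neither $L$ nor $U_{n-1}$. Hence $e\geq1$ and $z_{n-2}\geq1$, and we mark a summand of weight $n-2$ to open level $n-1$. When $n=4$, admissibility gives $m_{2,0}\leq m_{2,2}$. So the summands of dimension two form pairs of level $2$ and blocks of type (iv).

The only remaining case is $(n,k)=(4,1)$, which is treated in Appendix \ref{sec:app}.
\end{proof}

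\subsection{Admissible Modules That Do Not Occur}
We use the following theorem of Adams \cite{A}. If $H^i(X)=0$ for $m<i<2m$ and some class in $H^m(X)$ has nonzero square, where $m\geq1$, then $m\in\{1,2,4,8\}$.

\begin{prop}\label{prop:limits}
The summand $N_0$ cannot be dropped from Theorem \ref{thm:nonfree} or from Theorem \ref{thm:free}. More precisely:
\begin{enumerate}[(i)]
\item Let $n\geq3$ and $k=1$. No positive multiple of the $(1,n)$-admissible module $\Sigma^{1,0}\M\oplus\Sigma^{n-1,2}\M$ occurs as $N(X)$.
\item Let $n=2m$ and $k=m$. The $(m,n)$-admissible module $\Sigma^{m,m}\M$ occurs as $N(X)$ if and only if $m\in\{1,2,4,8\}$.
\item Let $n=h=2m$. The $h$-admissible module $\Sigma^mA_0$ occurs as $N(X)$ for a free action if and only if $m\in\{1,2,4,8\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We would have $e=0$, so $\eta\in L$. Then every fixed component has codimension one, and Theorem \ref{thm:nonfree}(i) allows no summand of weight two.

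(ii) Such an $X$ has cohomology of rank one in degrees $0,m,2m$ and zero elsewhere. Poincar\'e duality and Adams' theorem restrict $m$. Conversely, the real, complex, quaternionic and octonionic projective planes each have an involution fixing a point and a projective line $S^m$. Lemma \ref{lem:counts} gives $N\cong\Sigma^{m,m}\M$.

(iii) Here $H^m(Q)$ has a basis $t^m,x$ with $tx=0$, so Poincar\'e duality forces $x^2\neq0$. By \eqref{eq:gysin}, $x=\tr(y)$ for some $y\in H^m(X)$. The transfer commutes with Steenrod squares, so $y^2\neq0$. By Lemma \ref{lem:counts}(ii), $H^*(X)$ lies in degrees $0,m,2m$, and Adams' theorem applies. Conversely, apply Lemma \ref{lem:sum}(ii) to $S^n_a$, with $s=0$ and with $B$ a projective plane with trivial action.
\end{proof}

\appendix
\section{The Last Case of Theorem \ref{thm:low}}\label{sec:app}

Let $n=4$ and $k=1$. We keep the notation of Lemma \ref{lem:one} and the markings of Section \ref{sec:nonfree}. A marked summand of weight one may now be used in two ways. It can form $O_2$, or it can absorb two copies of $\Sigma^{2,1}\M$ and form $O_3'$.

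Let $F_i$ be the union of the fixed components of dimension $i$, and let $P,C,S$ be the numbers of components of $F_0,F_1,F_2$. We have $U=U_1\supset U_2\supset U_3$, where
\begin{align*}
U_2&=\{u\in K_1: u=0\text{ on }F_3,\ u_0=0\text{ on }F_2\},\\
U_3&=\{u\in K_1: u=0\text{ on }F_3\cup F_2,\ u_0=0\text{ on }F_1\}.
\end{align*}
Recall that $z_1=\dim U/U_2$, $z_2=\dim U_2/U_3$, $z_3=\dim U_3$ and $e=\dim U/L$. The functions $\omega_0$ and $\eta_0$ take the following values:
\[
\begin{array}{c|cccc}&F_3&F_2&F_1&F_0\\ \hline \omega_0&0&1&0&1\\ \eta_0&0&1&1&1\end{array}
\]

Put $x=m_{1,0}=\dim L$ and $y_q=m_{2,q}$, so that $x+e=z_1+z_2+z_3$. By Lemma \ref{lem:counts}(i), $F_3$ has $z_0+1$ components. Since $b_2(F_3)=b_1(F_3)$, the same lemma gives
\begin{equation}\label{eq:betti}
\begin{aligned}
y_0+z_1&=b_1(F_3)+S,\\
x+y_1+z_2&=b_1(F_3)+b_1(F_2)+C,\\
e+y_2+z_3&=P+C+S.
\end{aligned}
\end{equation}
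When $S=0$ these imply
\begin{equation}\label{eq:noS}
y_1-y_0=C-x+z_1-z_2,\qquad y_2=P+C-x-2e+z_1+z_2 .
\end{equation}

Admissibility gives $y_0\leq y_1+y_2$. If level $2$ is open, this inequality is all we need to group the summands of dimension two: pair each $\Sigma^{2,0}\M$ with a summand of positive weight, and use blocks of type (iv) for the rest. So we are done in each of the following situations.
\begin{enumerate}[(a)]
\item $z_1\geq1$ and $z_3<e$. Mark one summand of weight one and all of weight three.
\item $z_1\geq1$, $z_2\geq1$ and $e\geq2$. Use both $O_2$ and $O_3$.
\item $z_1\geq2$, $e\geq2$, $y_1\geq2$ and $y_0\leq(y_1-2)+y_2$. Use both $O_2$ and $O_3'$.
\end{enumerate}

\subsection*{Case 1: $C=0$}
The elements of $U_3$ are supported on $F_0$, so $U_3\cap L=0$ and $z_3\leq e$. If $S>0$, then $\omega\notin U_2+L$. This gives $z_1\geq1$ and $z_3<e$, so (a) applies.

Suppose $S=0$. Then $U_2=U_3$, so $z_2=0$. If $z_3<e$, then $z_1=x+e-z_3\geq1$ and (a) applies. Otherwise $U=U_3\oplus L$ and $x=z_1$, so \eqref{eq:noS} gives $y_1=y_0$ and $y_2=P-2e$. The component of $\eta$ in $U_3$ is the function $1$ on $F_0$. It pairs trivially with itself, so $P$ is even. It is nonzero if $P>0$, so $z_3\geq1$ in that case. Mark all summands of weight three. The summands of dimension two form $y_0$ pairs of level $1$ and $y_2/2$ pairs of level $4$, and level $4$ is open if $y_2>0$.

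\medskip
From now on $C>0$. Then $\eta\notin U_3+L$, so $e\geq1$ and $z_1+z_2\geq1$. Apart from situation (b), the following three cases remain.

\subsection*{Case 2: $e=1$}
Now $U/L$ is spanned by $\eta$. Since $\omega_0$ vanishes on $F_1$, we get $\omega\in L$. Thus $S=P=0$. It follows that $U_2\cap L\subset U_3$, so $z_2\leq e=1$. By \eqref{eq:noS},
\[
y_1=y_0+y_2+2-2z_2 .
\]
If $z_2=1$, mark the summand of weight two. If $z_2=0$, mark a summand of weight one and form $O_3'$. Either way level $3$ is open, and the unmarked summands have weights one and three. The remaining summands of dimension two form $y_0$ pairs of level $1$ and $y_2$ pairs of level $3$.

\subsection*{Case 3: $e\geq2$, and either $z_1=0$ or $(z_1,z_2)=(1,0)$}
We claim that $S=0$ and
\[
U_3=\{u\in U:u_0=0\text{ on }F_1\}.
\]
If $z_1=0$, then $\omega\in U=U_2$. So $S=0$, and the equality follows from the definitions. If $(z_1,z_2)=(1,0)$, then $U$ is spanned by $U_3$ and $\eta$. This gives the equality, and then $\omega\in U_3$ gives $S=0$.

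Put $c=z_1+z_2\geq1$. By the claim, $U_3$ contains $L$ and $\omega$, and the restriction $U\to H^0(F_1)$ has rank $c$. The space $L$ lies in $H^1(F_1)$ and is orthogonal to $U$, so $x\leq C-c$. The space $U_3/L$ embeds in $H^0(F_0)$ as an isotropic subspace of dimension $e-c$, and the image of $\omega$ is the function $1$. Therefore $P$ is even, $P\geq2(e-c)$, and $e>c$ if $P>0$. We can rewrite \eqref{eq:noS} as
\[
y_1=2z_1+y_0+(C-x-c),\qquad y_2=(C-x-c)+\big(P-2(e-c)\big).
\]
Mark the $c$ summands of weights one and two, forming $O_3'$ if $z_1=1$. Also mark $e-c$ summands of weight three. Then level $3$ is open, level $4$ is open if $P>0$, and all unmarked summands have weight three. The remaining summands of dimension two form $y_0$ pairs of level $1$, $C-x-c$ pairs of level $3$, and $P/2-(e-c)$ pairs of level $4$.

\subsection*{Case 4: $e\geq2$, $z_1\geq2$ and $z_2=0$}
We verify the last two inequalities of (c). By \eqref{eq:betti}, $y_1=\dim H^1(F)/L$. Let $\zeta\in H^1(F)$ be the top class of one fixed circle. Since $\langle1,\zeta\rangle=1$, we have $\zeta\notin L$. Let $\lambda=\omega+\eta$, so that $\lambda_0$ is the characteristic function of $F_1$. If $\lambda_1+\epsilon\zeta\in L$ for some $\epsilon\in\Z/2$, then $\lambda_0+\epsilon\zeta$ lies in $U_2$ but not in $U_3$. This contradicts $z_2=0$. So $\zeta$ and $\lambda_1$ are independent modulo $L$, and $y_1\geq2$.

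Next, \eqref{eq:betti} gives
\[
y_1+y_2-y_0=b_1(F_2)+(2C+P-2z_3).
\]
Let $U'$ be the orthogonal complement of the isotropic subspace $U_3$ inside $H^*(F_1\cup F_0)$. Then $\dim U'/U_3=2C+P-2z_3$, so it suffices to show that this dimension is at least two. By Lemma \ref{lem:one}(i), $U'$ contains the restrictions $1'$ and $\omega'$ of $1$ and $\omega$ to $F_1\cup F_0$. Since $C>0$, we have $1'\notin U_3$.

Suppose $\dim U'/U_3=1$. Then $P$ is odd, and $U'$ is spanned by $U_3$ and $1'$. Since $\omega_0$ vanishes on $F_1$, it follows that $\omega'\in U_3$. But $\langle\omega',\omega'\rangle\equiv P\equiv1\pmod2$, which contradicts the isotropy of $U_3$. Thus (c) applies, and the proof of Theorem \ref{thm:low} is complete. \qed

\begin{thebibliography}{dSFO}

\bibitem[A]{A} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. \textbf{72} (1960), 20--104.

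\bibitem[AP]{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Studies in Advanced Mathematics 32, Cambridge University Press, 1993.

\bibitem[CF]{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[dSFO]{dSFO} P.~F. dos Santos, C.~Florentino and J.~Orts, \emph{Characterizing maximal varieties via Bredon cohomology}, arXiv:2310.17554.

\bibitem[D]{D} D.~Dugger, \emph{Involutions on surfaces}, J. Homotopy Relat. Struct. \textbf{14} (2019).

\bibitem[DHM]{DHM} D.~Dugger, C.~Hazel and C.~May, \emph{Equivariant $\underline{\Z/\ell}$-modules for the cyclic group $C_2$}, arXiv:2203.05287.

\bibitem[H1]{H1} C.~Hazel, \emph{The $RO(C_2)$-graded cohomology of $C_2$-surfaces in $\underline{\Z/2}$-coefficients}, arXiv:1907.07280.

\bibitem[H2]{H2} C.~Hazel, \emph{Equivariant fundamental classes in $RO(C_2)$-graded cohomology with $\underline{\Z/2}$-coefficients}, arXiv:1907.07284.

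\bibitem[H3]{H3} C.~Hazel, \emph{The cohomology of $C_2$-surfaces with $\underline{\Z}$-coefficients}, arXiv:2112.04656.

\bibitem[Ho]{Ho} E.~Hogle, \emph{$RO(C_2)$-graded cohomology of equivariant Grassmannian manifolds}, arXiv:1806.01537.

\bibitem[KR]{KR} V.~Kharlamov and R.~R\u{a}sdeaconu, \emph{Kalinin effectivity and wonderful compactifications}, arXiv:2603.10372.

\bibitem[KP]{KP} M.~Kreck and V.~Puppe, \emph{Involutions on $3$-manifolds and self-dual, binary codes}, Homology Homotopy Appl. \textbf{10} (2008), no.~2, 139--148.

\bibitem[M]{M} C.~May, \emph{A structure theorem for $RO(C_2)$-graded Bredon cohomology}, Algebr. Geom. Topol. \textbf{20} (2020), 1691--1728.

\bibitem[P]{P} K.~Pohland, \emph{The $RO(C_3)$-graded Bredon cohomology of $C_3$-surfaces in $\underline{\Z/3}$-coefficients}, arXiv:2306.03948.

\end{thebibliography}

\end{document}
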